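\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Omega-limit sets in Ho\v rava--Lifshitz cosmology]
{Omega-limit sets of the Mixmaster models in Ho\v rava--Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the omega-limit sets of the vacuum Bianchi VIII and IX models of Ho\v rava--Lifshitz gravity. These models depend on a parameter $v\in(0,1)$, and $v=1/2$ is general relativity. For $v<1/2$ we prove that a \emph{residual} set of solutions fails to converge to the Mixmaster attractor. Nevertheless almost every solution converges to it, and no smaller closed set has this property. For $v>1/2$ we prove that the solutions converging to a single stable Kasner state form an open dense set of full measure. These results settle the attractor conjectures of Hell, Lappicy and Uggla \cite{hlu}, and show that Ringstr\"om's attractor theorem \cite{ri} fails for every $v<1/2$.
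\end{abstract}

\maketitle

\section{Introduction}

The \emph{omega-limit set} $\omega(X)$ of a point $X$ under a flow consists of the limits of its orbit along sequences of times tending to $+\infty$. A description of these sets for most points depends on the meaning of ``most''. Following Milnor \cite{mi}, the \emph{likely limit set} is the smallest closed set containing $\omega(X)$ for Lebesgue almost every $X$. The \emph{generic limit set} is defined in the same way with a residual set of points. For a $C^2$ Axiom A flow both are the union of the attractors. Beyond hyperbolicity, Carballo and Morales \cite{cm} proved that near a three-dimensional singular-hyperbolic attractor, $\omega(X)$ contains a singularity for a residual set of points.

The homogeneous vacuum solutions of Einstein's equations of Bianchi types VIII and IX are a classical test for such questions. In suitable variables they are the orbits of a polynomial vector field, and the big bang lies at $t=+\infty$. The boundary of the state space contains a circle of equilibria and three hemispheres of heteroclinic orbits. Their union is the \emph{Mixmaster attractor} $\A$. Belinskii, Khalatnikov and Lifshitz \cite{bkl} and Misner \cite{mis} predicted that solutions oscillate along it. Ringstr\"om \cite{ri} proved that every type IX solution without an extra rotational symmetry converges to $\A$. Brehm \cite{br} proved convergence in type VIII outside a set which is both null and meagre. Solutions following prescribed heteroclinic chains were constructed in \cite{be,lhwg,rt,bd}. In general relativity, then, $\A$ attracts most solutions in both senses.

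In Ho\v rava's theory of gravity \cite{ho} the kinetic term has a free parameter. Hell, Lappicy and Uggla \cite{hlu} showed that the resulting $\lambda$-$R$ Bianchi models form a family indexed by $v\in(0,1)$, with a bifurcation at general relativity, $v=1/2$. For $v>1/2$ part of the circle of equilibria is stable. For $v<1/2$ all the equilibria are unstable, some of them in two directions. In \cite[Section 7]{hlu} they conjecture that the likely limit set is the stable part of the circle when $v>1/2$, and is $\A$ when $v<1/2$. The analogue of Ringstr\"om's theorem for type IX and $v>1/2$ is the subject of \cite{bbl}. Stable manifolds of individual heteroclinic chains are studied in \cite{sl}, and periodic orbits far from $\A$ were found at the extreme value $v=0$ in \cite{ch}. To our knowledge both conjectures have remained open.

In this paper we prove both, for types VIII and IX. We also prove that the second becomes false if measure is replaced by category. The motivation comes from the proof in \cite{cm}. There, small arcs are expanded by the flow until they converge to a piece of unstable manifold. A transversality property forces this piece to cross the stable manifold of a singularity, and the resulting density is improved to a residual statement. Our flow is not singular-hyperbolic, but the scheme can be carried out. The unstable manifolds are wave fronts of a billiard in a hyperbolic triangle, and the vertices of the triangle take the place of the singularities.

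We turn to the precise statements. Let $e_1,e_2,e_3\in\R^2$ be unit vectors with sum zero. Throughout, $\{\al,\beta,\gamma\}=\{1,2,3\}$. For $N\in\R^3$ put
$$
Q_\al(N)=N_\al(N_\al-N_\beta-N_\gamma),\qquad Q=Q_1+Q_2+Q_3 .
$$
The equations for $(\Sigma,N)\in\R^2\times\R^3$ are
\begin{equation}\label{ode}
\begin{gathered}
\dot N_\al=\bigl(\ip{e_\al}{\Sigma}-v|\Sigma|^2\bigr)N_\al,\qquad
\dot\Sigma=vQ(N)\Sigma-\sum_\al Q_\al(N)e_\al,\\
|\Sigma|^2+Q(N)=1 .
\end{gathered}
\end{equation}
This is the system of \cite{hlu}, with $\Sigma_\al=-2\ip{e_\al}{\Sigma}$ and time rescaled by a constant. Fix signs $\nu_\al=\pm1$. The state space $\M$ is the four-manifold of points satisfying the constraint and $\nu_\al N_\al>0$ for all $\al$. It is of type IX if the signs agree and of type VIII otherwise.

\begin{defi}[Mixmaster attractor]
The set $\A$ consists of the points of $\overline{\M}$ with at most one nonzero $N_\al$. The \emph{Kasner circle} $\K\subset\A$ is the set $N=0$, identified with the unit circle $S^1$. We put
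$$
B_\al=\{\eta\in S^1:\ip{e_\al}{\eta}>v\},\qquad
S=S^1\setminus(\overline{B_1}\cup\overline{B_2}\cup\overline{B_3}).
$$
\end{defi}

On $B_\al$ the variable $N_\al$ is unstable. The stable set $S$ is nonempty exactly when $v>1/2$. Our results hold for every choice of signs.

\begin{mainthm}\label{A}
Let $0<v<1/2$. There is $\eps_0>0$ such that, for a residual set of $X\in\M$, the set $\omega(X)$ contains a point with $|N_\al|=|N_\beta|=\eps_0$ and $N_\gamma=0$ for some ordering of the indices. In particular, the solutions converging to $\A$ form a meagre set.
\end{mainthm}

\begin{mainthm}\label{B}
Let $0<v<1/2$. Almost every solution converges to $\A$. More precisely, for every $\eps\in(0,1)$ it satisfies $|N_\al N_\beta|\le\exp(-t^{1-\eps})$ for $\al\ne\beta$ and all large $t$. The likely limit set is exactly $\A$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $1/2<v<1$. The points of $\M$ whose orbit converges to a single point of $S$ form an open dense set of full measure. The likely limit set is $\overline S$.
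\end{mainthm}

\begin{rk}
The limit points in Theorem \ref{A} are of Bianchi type $\mathrm{VI}_0$ or $\mathrm{VII}_0$. Thus the generic and the likely limit sets differ for every $v<1/2$.
\end{rk}

Section 2 contains preliminary lemmas, stated in Misner's picture of a particle between receding walls \cite{mis}. In Section 3 we prove that, when $v<1/2$, the energy of almost every solution is $O(1/t)$ and the particle stays away from the vertices. Combining an invariant volume with the Borel--Cantelli lemma is an idea of Brehm \cite{br}, who also suggested that Baire generic solutions may be atypical. The almost monotone quantity we use is a modification of the asymptotically conserved radial momentum of cosmological billiards \cite{chi,dhn}.

In Section 4 we introduce the Property (V) for wave fronts and show that it holds with a uniform constant. It replaces the Property (P) of \cite{cm}. Its proof follows the principle, familiar from dispersing billiards \cite{chm}, that expansion prevails over cutting. In Section 5 we compare the flow with the billiard one bounce at a time, as is done for $v=1/2$ in \cite{rt}. We deduce that every open set of solutions contains arcs which converge to a front. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 6, 7 and 8.

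\section{Preliminary lemmas}

The letters $c,C$ denote positive constants which depend only on $v$ unless we say otherwise. We write $f\asymp g$ for $cg\le f\le Cg$. The first lemma is the Baire argument of \cite[Section 2]{cm}.

\begin{lemma}[Dense implies residual]\label{baire}
Let $\mathcal C\subset\overline{\M}$ be compact. Suppose that for every $n$ the set
$$
W_n=\{X\in\M:\operatorname{dist}(X(t),\mathcal C)<1/n\text{ for some }t>n\}
$$
is dense. Then $\omega(X)$ meets $\mathcal C$ for a residual set of $X$.
\end{lemma}

\begin{proof}
Each $W_n$ is open, and every point of $\bigcap_nW_n$ has an omega-limit point in $\mathcal C$.
\end{proof}

Next we put \eqref{ode} in Hamiltonian form. For $t\in\R$ and $q,p\in\R^2$ set
$$
x_\al=\ip{e_\al}{q}-vt,\qquad A_\al=\nu_\al e^{x_\al},\qquad H=\sqrt{|p|^2+Q(A)},
$$
on the region where $|p|^2+Q(A)>0$. Hamilton's equations for $H$ give
\begin{equation}\label{ham}
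\dot q=\frac pH,\qquad \dot p=-\frac1H\sum_\al Q_\al(A)e_\al,\qquad \dot H=-\frac{vQ(A)}H .
\end{equation}
The substitution $\Sigma=p/H$, $N=A/H$ turns them into \eqref{ode}. For fixed $t$ it is a diffeomorphism onto $\M$. Indeed $x_1+x_2+x_3=-3vt$, so we can recover $H=e^{-vt}\Pi^{-1/3}$, where $\Pi=|N_1N_2N_3|$. The particle $q$ moves in a triangle whose walls $x_\al=0$ recede with speed $v$ and whose vertices recede with speed $2v$.

Let $a_1\ge a_2\ge a_3$ be the numbers $|A_\al|$ in decreasing order. Their product is $e^{-3vt}$, so $a_3^2\le a_2a_3\le e^{-2vt}$.

\begin{lemma}[A priori bounds]\label{apriori}
We have
$$
Q(A)\ge\tfrac12(a_1-a_2)^2-5e^{-2vt},\qquad |\Sigma|^2\le1+5\Pi^{2/3}.
$$
Along a solution, $\Pi$ and $H^2+5e^{-2vt}$ are nonincreasing. Every solution exists for all later times.
\end{lemma}

\begin{proof}
The first inequality follows from
$$
Q(A)\ge(a_1-a_2)^2-2a_3(a_1-a_2)+a_3^2-4a_2a_3\ge\tfrac12(a_1-a_2)^2-a_3^2-4a_2a_3 .
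$$
It implies the second one and, by \eqref{ham}, the monotonicity of $H^2+5e^{-2vt}$. Also $\dot\Pi=-3v|\Sigma|^2\Pi$. Hence $\Sigma$ is bounded in forward time, and so are the derivatives of $\log|N_\al|$.
\end{proof}

From now on a \emph{solution} is a maximal solution of \eqref{ham}. By Liouville's theorem, $dq\,dp$ at time $t$ defines a measure $\mu$ on the set of solutions which does not depend on $t$. The solutions defined at a given time form a copy of $\M$, on which $\mu$ is equivalent to Lebesgue measure. We often use Fatou's lemma in the following form: the solutions belonging to a set $E_n$ for all large $n$ have measure at most $\liminf\mu(E_n)$.

\begin{lemma}[Volume]\label{vol}
Let $t\ge1$, $0<h\le h_0$ and $r\ge0$. Among the solutions with $H(t)\le h$, those which satisfy at time $t$
\begin{enumerate}
\item $p/|p|\in U\subset S^1$ have measure at most $Ch^2t^2|U|$;
\item $a_1\ge L$ have measure at most $Ch^2/L$, provided $L\ge C$;
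\item $a_1\ge e^{-r}$ have measure at most $Ch^2t(1+r)$;
\item $a_2\ge e^{-r}$ have measure at most $Ch^2(1+r)^2$.
\end{enumerate}
Here $C$ depends on $v$ and $h_0$.
\end{lemma}

\begin{proof}
For fixed $q$, the set of $p$ with $0<H\le h$ is rotation invariant and has area at most $\pi h^2$. By Lemma \ref{apriori} it is empty unless $a_1-a_2\le k:=(2h_0^2+10)^{1/2}$. It remains to estimate areas in the $q$-plane, where any two of the $x_\al$ are affine coordinates.

If $a_1\ge L\ge2k$, then $0\le\log a_1-\log a_2\le2k/a_1$. This region has area at most $C/L$. The region $a_1\le2k$ is a triangle of side at most $Ct$. Inside it, condition (3) defines three strips of width $O(1+r)$, and condition (4) defines three rhombi of side $O(1+r)$.
\end{proof}

To describe the interaction with one wall, fix $\al$ and let $p_\perp$ be the component of $p$ orthogonal to $e_\al$. Put
$$
E=H-v\ip{e_\al}{p},\quad w=\ip{e_\al}{p}-vH=H\dot x_\al,\quad I=E^2-(1-v^2)p_\perp^2 .
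$$
Then $(E,w,p_\perp)$ are linear coordinates for $(H,p)$.

\begin{lemma}[One wall]\label{wall}
While $\rho=\max(|N_\beta|,|N_\gamma|)$ is small enough, we have $|N_\al|\le2$, $E\asymp H$ and
\begin{gather*}
\dot E,\ \dot p_\perp=O(\rho H),\qquad \dot w=-(1-v^2)A_\al^2/H+O(\rho H),\\
I=w^2+(1-v^2)A_\al^2+O(\rho H^2).
\end{gather*}
\end{lemma}

\begin{proof}
The constraint and $Q(N)\ge N_\al^2-4\rho|N_\al|$ give $|N_\al|\le2$ and $|\Sigma|\le1+O(\rho)$. Hence $E\asymp H$. Moreover $Q_\al(A)=A_\al^2+O(\rho H^2)$, while $Q_\beta(A)$ and $Q_\gamma(A)$ are $O(\rho H^2)$. Substitute this in \eqref{ham} and in the identity $I=w^2+(1-v^2)Q(A)$.
\end{proof}

Let $R_\al$ be the linear map $(E,w,p_\perp)\mapsto(E,-w,p_\perp)$. It preserves the Lorentz form $H^2-|p|^2$, so it acts projectively on the closed unit disc. In the Klein model of the hyperbolic plane this action is the reflection in the line $L_\al=\{y:\ip{e_\al}{y}=v\}$. On $S^1$ it is a M\"obius map, and
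\begin{equation}\label{mob}
\begin{gathered}
|R_\al'(\eta)|^{-1}=1-\frac{2v(\ip{e_\al}{\eta}-v)}{1-v^2},\\
|R_\al\eta-R_\al\eta'|^2=|R_\al'(\eta)|\,|R_\al'(\eta')|\,|\eta-\eta'|^2 .
\end{gathered}
\end{equation}
Thus $R_\al$ expands exactly on $B_\al$. The linear map multiplies the first component of $(H,H\eta)$ by $|R_\al'(\eta)|^{-1}$.

Lemma \ref{wall} applies with $\rho=0$ on the hemisphere $N_\beta=N_\gamma=0$, $\nu_\al N_\al>0$, if $H$ is defined there by $\dot H=-vQ(N)H$. Then $E$ and $p_\perp$ are constant, and $w$ decreases from $\sqrt I$ to $-\sqrt I$. So the hemisphere is filled by the \emph{type II orbits}, which join $\eta\in B_\al$ to $R_\al\eta$. At the point of such an orbit where $w=0$, its \emph{turning point}, we have $|N_\al|\ge c(\ip{e_\al}{\eta}-v)$.

\begin{lemma}[Departure from the Kasner circle]\label{depart}
Given $\sigma>0$, the following holds for all small $\eps>0$. Let $\eta\in S^1$ satisfy $|\ip{e_\al}{\eta}-v|\ge\sigma$ for all $\al$, and let $|\Sigma(t_0)-\eta|\le\eps$. As long as $\max|N_\al|\le\eps$, we have $|\Sigma-\eta|\le2\eps$, and the derivative of each $\log|N_\al|$ has the sign of $\ip{e_\al}{\eta}-v$ and modulus at least $\sigma/2$.
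\end{lemma}

\begin{proof}
While $|\Sigma-\eta|\le2\eps$, the assertion on the derivatives follows from \eqref{ode}. It gives $\int N_\al^2\,dt\le\eps^2/\sigma$. Since $|\dot\Sigma|\le C|N|^2$, the point $\Sigma$ moves by at most $C\eps^2/\sigma<\eps$.
\end{proof}

\section{Two lemmas for almost all solutions}

\begin{defi}[Tame solution]
A solution is \emph{$(n,h)$-tame} if it is defined and satisfies $H\le h$ on $[n,\infty)$, and
$$
H(m)\ge m^{-2},\qquad a_1(m)\le m^2\qquad\text{for all integers }m\ge n .
$$
It is \emph{tame} if this holds for some $n$ and $h$. We always take the integer $n$ large.
\end{defi}

\begin{lemma}[Decay of the energy]\label{energy}
\leavevmode
\begin{enumerate}
\item Among the solutions with $H\le h$ on $[n,\infty)$, those which are not $(n,h)$-tame have measure at most $C(h)/n$. Almost every solution is tame.
\item An $(n,h)$-tame solution satisfies, for $t\ge n$,
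$$
|\Sigma|\le1+Ct^4e^{-2vt}\le2,\qquad H\ge ct^{-2},\qquad a_1\le Ct^2 .
$$
If $\kappa(t)$ is $C^1$ and $\max(0,3+\log a_1)\le\kappa\le t$, then
$$
D_\kappa=tH-\ip qp+\kappa H/v\quad\text{satisfies}\quad
\dot D_\kappa\le\dot\kappa H/v+Ct^4e^{-2vt}.
$$
\item If $v<1/2$, it also satisfies $tH(t)\le C(1+nH(n))$ for $t\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{vol}(1) and (2), the conditions at time $m$ fail on a set of measure $O(m^{-2})$. Since $H$ is bounded along every solution, (1) follows.

At integer times we have $\Pi^{2/3}\le m^4e^{-2vm}$, so Lemma \ref{apriori} gives the bound on $\Sigma$. Then $|\dot x_\al|\le3$ and $|\dot H/H|\le3$, which gives the bounds on $H$ and $a_1$. From \eqref{ham} we compute
$$
\dot D_\kappa=\frac{\dot\kappa H}v-\frac1H\sum_\al\ell_\al Q_\al(A),\qquad \ell_\al=\kappa-1-x_\al\ge2 .
$$
Label the indices so that $|A_\al|=a_\al$. Then $\ell_1\le\ell_2\le\ell_3\le Ct$, and
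$$
\sum_\al\ell_\al Q_\al(A)\ge(a_1-a_2)(\ell_1a_1-\ell_2a_2)-2\ell_3a_3(a_1-a_2)-4\ell_3a_2a_3 .
$$
The function $s(\kappa-1-\log s)$ has derivative at least $1$ on $(0,a_1]$. Hence the first term is at least $(a_1-a_2)^2$, and the sum is at least
$$
-\ell_3^2a_3^2-4\ell_3a_2a_3\ge-Ct^2e^{-2vt}.
$$
Dividing by $H$ proves (2).

For (3) take $\kappa=3\log t$. We have $|q|\le2\max\ip{e_\al}{q}\le2vt+2\kappa$. Since $2v<1$, this gives $D_\kappa\asymp tH$. Therefore $\dot D_\kappa\le Ct^{-2}D_\kappa+Ct^4e^{-2vt}$, and Gronwall's inequality applies.
\end{proof}

The distance from $q/t$ to the vertices is measured by
$$
d(t)=-t^{-1}\log a_2(t).
$$

\begin{lemma}[Distance to the vertices]\label{corner}
Let $v<1/2$ and $0<\eps<1$. Almost every solution has the following properties.
\begin{enumerate}
\item $d(t)\ge t^{-\eps}$ for all large $t$.
\item There are $\delta>0$, $T_0$ and arbitrarily large $T$ such that $d(t)\ge\delta(t/T)^\eps$ on $[T_0,T]$.
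\item There are arbitrarily large $t$ with $a_1(t)<\exp(-t^{1-\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_K$ be the set of $(K,1)$-tame solutions with $tH\le K$ for $t\ge K$. By Lemma \ref{energy} these sets cover almost all solutions. We work in one of them and let constants depend on $K$ and $\eps$. We claim that, for $T\ge K$ and $0\le s\le1$,
\begin{equation}\label{flux}
\mu\Bigl(F_K\cap\Bigl\{\min_{[T,2T]}d\le s\Bigr\}\Bigr)\le C(s+1/T).
\end{equation}
Put $r=1+2sT$. As $\log a_2$ is $3$-Lipschitz, a solution in this set has $a_2\ge e^{-4r}$ at one of the times $T+jr\in[T,2T]$. There are at most $4T/r$ such times. By Lemma \ref{vol}(4), each contributes measure at most $Cr^2/T^2$. This proves \eqref{flux}.

Property (1) follows from \eqref{flux} and the Borel--Cantelli lemma, with $T=2^j$ and $s=T^{-\eps}$. For (2), apply \eqref{flux} with $s=\delta2^{-\eps j}$ to the intervals $[2^{-j-1}T,2^{-j}T]$ which meet $[T_0,T]$, where $T_0\ge2K$. For given $T$ the inequality in (2) fails on a set of measure at most $C(\delta+1/T_0)$. By Fatou's lemma, the same bound holds for the solutions for which it fails for all large integers $T$. Now let $\delta\to0$ and $T_0\to\infty$. Finally, by Lemma \ref{vol}(3), the inequality in (3) fails at time $t$ on a set of measure $O(t^{-\eps})$. Fatou's lemma applies again.
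\end{proof}

\section{Property (V)}

In Sections 4--7 we assume $v<1/2$. The triangle
$$
\T=\{y:\ip{e_\al}{y}\le v\text{ for all }\al\}
$$
then lies in the open unit disc. A \emph{chord} $z=(\xi,\eta)$ is the segment from $\xi\in S^1$ to $\eta\in S^1$. The distance between chords is the larger of the distances between corresponding endpoints.

A chord meeting the interior of $\T$ has an entry point and an exit point. Suppose that the exit point is interior to the side contained in $L_\al$. Then $\xi\notin\overline{B_\al}$ and $\eta\in B_\al$. We call $\al$ the \emph{wall} of $z$ and define
$$
f(z)=(R_\al\xi,R_\al\eta).
$$
The chord $f(z)$ enters $\T$ at the exit point of $z$. So $f$ is the billiard map of the hyperbolic triangle $\T$.

Distinct arcs $B_\al$, $B_\beta$ have no common endpoint, and $R_\al$ fixes the endpoints of $B_\al$. By \eqref{mob} and compactness there is $\lambda>1$ such that, for $\al\neq\beta$,
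\begin{equation}\label{two}
\begin{aligned}
|R_\al'(\eta)|\,|R_\beta'(\eta')|&\ge\lambda^3&&\text{if }\eta\in\overline{B_\al},\ \eta'\in\overline{B_\beta},\\
|R_\al'(\xi)|\,|R_\beta'(\xi')|&\le\lambda^{-3}&&\text{if }\xi\notin B_\al,\ \xi'\notin B_\beta,
\end{aligned}
\end{equation}
provided $|\eta'-R_\al\eta|$, respectively $|\xi'-R_\al\xi|$, is small enough.

A \emph{front} is a set $\{\xi\}\times J$ of chords meeting the interior of $\T$, where $J$ is a nonempty open arc. Its length is $|J|$. At most one of its chords exits through a vertex. If there is such a chord we call it a \emph{cut}. A cut through the vertex $L_\al\cap L_\beta$ is \emph{$\sigma$-transverse} if its forward endpoint satisfies
$$
\ip{e_\al}{\eta}>v+\sigma,\qquad\ip{e_\beta}{\eta}>v+\sigma .
$$
Every cut is $\sigma$-transverse for some $\sigma>0$, because it comes from the interior of $\T$.

Removing the cut, if any, leaves one or two components. Their images under $f$ are fronts, the \emph{children} of the given one. Repeating this gives the \emph{descendants} of generation $k\ge0$, generation $0$ being the front itself. By \eqref{two}, the total length of generation $k$ is at least $\lambda^{k-1}|J|$.

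\begin{defi}[The Property (V)]
A front has the \emph{Property (V) with constant $\sigma$} if one of its descendants has a $\sigma$-transverse cut.
\end{defi}

Lengths are bounded by $2\pi$, so every front has this property with some constant. The Baire argument requires a constant which does not depend on the front.

\begin{thm}[Uniformity of the Property (V)]\label{V}
There is $\sigma_*>0$ such that every front has the Property (V) with constant $\sigma_*$.
\end{thm}

\begin{proof}
First we claim that for each $\delta>0$ some constant $\sigma(\delta)>0$ works for all fronts of length at least $\delta$. Otherwise there are such fronts $F_n$ without the property for the constant $1/n$. We may assume that they converge to $F=\{\xi\}\times J$ with $J$ open. All chords of $F$ meet $\T$, and since $J$ is open they meet its interior. So $F$ is a front.

Some chord of $F$ exits $k$ times through interiors of sides and then gives a $\sigma$-transverse cut, for some $k$ and $\sigma$. Take a short closed subarc of $J$ around it. Its chords have the same first $k$ walls, and its two end chords then exit through different sides. This persists for $F_n$ with $n$ large. Hence $F_n$ has the property with constant $\sigma/2$, a contradiction. The claim follows.

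Now fix $M$ with $\lambda^{M-1}\ge2(M+1)$. Let $\mathcal L$ be the finite set of oriented chords $gL_\al$, where $g$ is a product of at most $M$ of the reflections. Let $\delta$ and $\sigma$ be small, and call a cut \emph{grazing} if it is not $\sigma$-transverse. A grazing cut passes through a vertex on some $L_\al$ and ends close to an endpoint of $L_\al$. It is therefore close to $L_\al$, suitably oriented.

Suppose that a front $F$ of length less than $\delta$ has a grazing cut close to $L_\al$. Let $F'$ be the child coming from the chords with wall $\al$. We claim that no descendant of $F'$ of generation less than $M$ has a grazing cut.

Suppose that one has. This cut is close to some $L_{\al'}$ and exits at a vertex $P\in L_{\al'}$. Pull it back to a chord $z\in F$ by the corresponding product $g$ of at most $M$ reflections. Then $z$ is close both to $L_\al$ and to $gL_{\al'}$. Since $\mathcal L$ is finite and $\delta,\sigma$ are small, $gL_{\al'}=L_\al$. So $z$ meets $L_\al$ at $gP$. But the successive exit points, pulled back to $z$, advance strictly along $z$. Thus $gP$ comes after the first exit point of $z$, which is the only point of $z\cap L_\al$. This contradiction proves the claim.

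Put $\sigma_*=\min(\sigma,\sigma(\delta))$, and suppose that a front does not have the property with this constant. Then all its descendants have length less than $\delta$, and all their cuts are grazing. By the last claim, at each cut one of the two children stays uncut for $M$ generations. So each descendant has at most $M+1$ descendants of generation $M$, and one of them is at least twice as long. Iterating gives fronts of unbounded length, which is impossible.
\end{proof}

\section{Bounces and limit fronts}

Put $y=q/t$. If $y$ is interior to $\T$ and $p\ne0$, the \emph{chord of the solution} at time $t$ is the chord through $y$ with forward endpoint $\eta=p/|p|$. Along a straight line $q(t)=q(t_0)+(t-t_0)\eta$, the vector $t(y-\eta)$ is constant. So $y$ moves along this chord and leaves $\T$ before the time $C_1t_0/2$, where $C_1=4/(1-2v)$.

\begin{defi}[Free state, regular chord]
A solution is \emph{free} at time $t$ if $x_\al\le-t^{1/4}$ for all $\al$ and $t^{-3}\le H\le1$. A chord with wall $\al$ and exit point $y^*$ is \emph{$\sigma$-regular} if
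$$
\ip{e_\al}{\eta}\ge v+\sigma,\qquad \ip{e_\beta}{y^*}\le v-\sigma,\qquad \ip{e_\gamma}{y^*}\le v-\sigma .
$$
\end{defi}

Near a $\sigma$-regular chord, the intersection with $L_\al$ is a $C/\sigma$-Lipschitz function of the chord. Hence there is $c_0>0$ such that every chord within $c_0\sigma^2$ of a $\sigma$-regular one is $\sigma/2$-regular with the same wall.

We write $D=tH-\ip qp$. This is the Lorentz product of $(t,q)$ and $(H,p)$. At free states $D\asymp tH$.

\begin{lemma}[Bounce]\label{bounce}
Suppose that a solution is free at a large time $t_0$, and that its chord $z_0=(\xi_0,\eta_0)$ is $t_0^{-1/10}$-regular with wall $\al$. Then there is a first time $t_1>t_0$ at which $x_\al=-t_0^{1/3}$ and $\dot x_\al<0$. It is continuous in $t_0$ and the solution, and $t_1\le C_1t_0$. Let $z_1=(\xi_1,\eta_1)$ be the chord at $t_1$.
\begin{enumerate}
\item At $t_1$ we have $x_\beta,x_\gamma<x_\al\le-t_1^{1/4}$, $\eta_1\notin\overline{B_\al}$ and $|z_1-f(z_0)|\le t_0^{-1/2}$.
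\item $H(t_1)\le H(t_0)$. Up to factors $1+O(t_0^{-1/2})$, we have $H(t_1)=H(t_0)/|R_\al'(\eta_0)|$ and $D(t_1)=D(t_0)$.
\item On $[t_0,t_1]$ we have $H\asymp H(t_0)$ and $|N_\beta|,|N_\gamma|\le t_0^{-1/2}$. Whenever $a_1<e^{-\sqrt t}$, the direction $p/|p|$ is within $t_0^{-1/2}$ of $\eta_0$.
\item At some time in $[t_0,t_1]$, the point $(\Sigma,N)$ is within $t_0^{-1/2}$ of the turning point of the type II orbit with $N_\al\ne0$ which leaves $\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(t_0^{-k})$ for every $k$. Put $H_0=H(t_0)$ and $u=\ip{e_\al}{\eta_0}-v\ge t_0^{-1/10}$. By Lemma \ref{apriori}, $|\Sigma|\le2$ for $t\ge t_0$.

Consider the straight line from $q(t_0)$ with velocity $\eta_0$. Let $s$ be the time at which it reaches $x_\al=0$, and $s'$ the time at which it reaches $x_\al=-t_0^{1/4}$. Then $s-s'=t_0^{1/4}/u$. Along the line, $x_\beta$ and $x_\gamma$ are affine functions of $t$. They are at most $-t_0^{1/4}$ at $t_0$ and at most $-t_0^{9/10}$ at $s$. So all three $x$'s are at most $-t_0^{1/4}$ on $[t_0,s']$.

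As long as the $x$'s of the solution are at most $-t_0^{1/4}/2$ and $H\ge H_0/2$, the derivatives of $H$ and $p$ are negligible. It follows that on $[t_0,s']$ the solution follows the line, with $(H,p)=H_0(1,\eta_0)$, up to negligible errors.

On $[s',s'+t_0^{1/2}]$ we have $x_\beta,x_\gamma\le-t_0^{9/10}/2$ and $|\dot H/H|\le3$. Hence $\rho$ is negligible, and Lemma \ref{wall} applies. Up to negligible errors, $E$ and $p_\perp$ are constant and
$$
w^2+(1-v^2)A_\al^2=w_0^2,\qquad w_0=uH_0 .
$$
In particular $H\asymp H_0$. There are three phases.

While $w\ge w_0/2$, the function $x_\al$ increases with speed at least $cu$. It is bounded above by $\log(2H)\le C$, so this phase lasts at most $Ct_0^{1/4}/u$. While $|w|\le w_0/2$, we have $|A_\al|\ge cw_0$ and $\dot w\le-cuw_0$, so this phase lasts at most $C/u$. Afterwards $w\le-w_0/2$, and $x_\al$ decreases with speed at least $cu$. It crosses $-t_0^{1/3}$ transversely within a time $Ct_0^{1/3}/u$.

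This defines $t_1$ as a continuous function, with
$$
|t_1-s|+|t_1-s'|\le Ct_0^{13/30}.
$$
Assertions (3) and (4) follow, the latter at the time when $w=0$.

At $t_1$ the term $A_\al$ is negligible, so $w=-w_0$ and $(H,p)=R_\al(H_0,H_0\eta_0)$ up to negligible errors. Moreover $(t_1,q(t_1))$ is within $Ct_0^{13/30}$ of the point where the line meets the plane $x_\al=0$. Hence $y(t_1)$ is within $Ct_0^{-17/30}$ of the exit point of $z_0$. The backward endpoint of a chord is a smooth function of $(y,\eta)\in\T\times S^1$, so (1) follows. Finally, $D$ is constant along the line, and $R_\al$ preserves the Lorentz product and fixes the plane $x_\al=0$ pointwise. Together with \eqref{mob} this gives (2).
\end{proof}

A \emph{string} of length $n$ for a solution is a sequence $t_0<\dots<t_n$ with the following properties. The time $t_0$ is large, the solution is free at $t_0$ with $H(t_0)\ge t_0^{-5/2}$, and each $t_{j+1}$ is obtained from $t_j$ by Lemma \ref{bounce}. We denote the chords by $z_j=(\xi_j,\eta_j)$ and the walls by $\al_j$, and we put
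$$
\vartheta_j=(\lambda^jt_0)^{-1/2}.
$$

\begin{lemma}[Strings]\label{string}
A string satisfies $c\lambda^nt_0\le t_n\le C_1^nt_0$, and $tH\asymp t_0H(t_0)$ on $[t_0,t_n]$. The solution is free at $t_n$, so the string can be prolonged whenever $z_n$ is $t_n^{-1/10}$-regular. Two strings with the same $t_0$ and the same walls satisfy, for $m\le n$,
\begin{align}
|\eta_n-\eta_n'|&\ge c\lambda^{n-m}\bigl(|\eta_m-\eta_m'|-C\vartheta_m\bigr),\label{eta}\\
|\xi_n-\xi_n'|&\le C\lambda^{-n/2}\bigl(|\xi_0-\xi_0'|+\vartheta_0\bigr).\label{xi}
\end{align}
\end{lemma}

\begin{proof}
Consecutive walls differ, by Lemma \ref{bounce}(1). Each factor $|R_{\al_j}'(\eta_j)|$ is at least $1$, and by \eqref{two} a product of $k$ consecutive ones is at least $\lambda^{3(k-1)/2}$. The reciprocal bounds hold for the factors $|R_{\al_j}'(\xi_j)|$.

Since $t_j\asymp D(t_j)/H(t_j)$ and $t_0$ is large, Lemma \ref{bounce}(2) gives $t_j\ge c\lambda^jt_0$. Then $\sum t_j^{-1/2}$ is small, so $D(t_j)\asymp D(t_0)$ and $tH\asymp t_0H(t_0)$. In particular $1\ge H(t_n)\ge ct_n^{-5/2}\ge t_n^{-3}$, and the solution is free at $t_n$.

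By \eqref{mob} and Lemma \ref{bounce}(1),
$$
|\eta_{j+1}-\eta_{j+1}'|\ge k_j|\eta_j-\eta_j'|-C\vartheta_j,
$$
where $k_j\ge1$ and $k_m\cdots k_{n-1}\ge c\lambda^{n-m}$. Dividing by these products and summing gives \eqref{eta}. The corresponding upper bound for $|\xi_{j+1}-\xi_{j+1}'|$ gives \eqref{xi}.
\end{proof}

For the rest of this section fix $\eps\in(0,1/10)$ with $C_1^\eps\le\lambda^{1/10}$.

\begin{lemma}[Typical strings]\label{typical}
For almost every solution there are arbitrarily large $t_0$ which start an infinite string. The inequalities required at $t_0$ are strict, and $z_n$ is $\sigma_n$-regular, where:
\begin{enumerate}
\item $\sigma_n\ge ct_0^{-\eps}\lambda^{-n/10}$ for all $n$;
\item there are $\delta'>0$ and infinitely many $n$ such that $\sigma_j\ge\delta'\lambda^{-(n-j)/10}$ for $1\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tame solution with the properties in Lemma \ref{corner}, and a large $t_0\ge T_0$ as in item (3) of that lemma. The inequalities at $t_0$ hold strictly by Lemma \ref{energy}. Put
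$$
\sigma_0=ct_0^{-\eps},\qquad \sigma_n=c\min_{[t_n,C_1t_n]}d\quad(n\ge1),
$$
with $c$ small. Then $\sigma_n\ge c(C_1t_n)^{-\eps}\ge t_n^{-1/10}$. So it suffices to check that $z_n$ is $\sigma_n$-regular once the string is defined up to $t_n$.

Let $n\ge1$ and follow the straight line from $q(t_n)$ with velocity $\eta_n$. Along it $x_{\al_{n-1}}$ decreases. The other two $x$'s start at or below $-d(t_n)t_n$. Let $s'\le C_1t_n$ be the first time at which one of these two, say $x_\al$, reaches $-t_n^{1/4}$. Its slope $\ip{e_\al}{\eta_n}-v$ is at least $c\,d(t_n)$.

As in the proof of Lemma \ref{bounce}, the solution follows the line up to time $s'$ with negligible error. Hence at $s'$ the two $x$'s other than $x_\al$ are at most $-d(s')s'+1$ on the line. The line reaches $x_\al=0$ within a further time $Ct_n^{1/4+\eps}$, which is much smaller than $d(s')s'$. So $z_n$ has wall $\al$ and is $\sigma_n$-regular. For $n=0$ the argument is the same, since all three $x$'s start below $-t_0^{1-\eps}$.

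Item (1) follows from $t_n\le C_1^nt_0$. For (2), take $T$ as in Lemma \ref{corner}(2), and the largest $n$ with $C_1t_n\le T$. Then $T\le C_1^{n-j+2}t_j$ for $j\le n$. Therefore $\sigma_j\ge c\delta C_1^{-\eps(n-j+2)}$ for $1\le j\le n$.
\end{proof}

The result of this section is the following.

\begin{thm}[Limit fronts]\label{front}
For every nonempty open set $O$ of solutions there is a front $\{\xi\}\times J$ with the following property. Given a closed arc $J'\subset J$, there are infinitely many $n$ and, for each of them, a path in $O$ such that:
\begin{enumerate}
\item the solutions on the path have strings of length $n$, with $t_n$ and $z_n$ continuous along the path;
\item $\eta_n$ stays in $J'$ and runs from one endpoint of $J'$ to the other;
\item $\xi_n\to\xi$ and $t_n\to\infty$ uniformly as $n\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\varphi\in O$ and a large $t_0$ as in Lemma \ref{typical}. Write $(\bar\xi_n,\bar\eta_n)$ for the chords of $\varphi$, and put $r_n=c_0\sigma_n^2$. Then
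$$
r_n\ge ct_0^{-2\eps}\lambda^{-n/5},
$$
so $\vartheta_n/r_n$ is small, uniformly in $n$. Shrink $O$ to a ball around $\varphi$ in which all solutions start a string at $t_0$, with chord within $\vartheta_0$ of the chord of $\varphi$.

Say that a solution in $O$ \emph{follows $\varphi$ up to $n$} if it has a string of length $n$ with the same walls as $\varphi$, and $|\eta_j-\bar\eta_j|\le r_j$ for $j\le n$. In that case \eqref{xi} gives $|\xi_n-\bar\xi_n|\le C\vartheta_n\le r_n$. So $z_n$ is $\sigma_n/2$-regular and has the same wall as the $n$th chord of $\varphi$. Also $\sigma_n/2\ge t_n^{-1/10}$, because $t_n\ge c\lambda^nt_0$ and $\eps<1/10$. Hence the string can be prolonged, and $t_{n+1}$ and $z_{n+1}$ are continuous on the set of such solutions.

We claim that the solutions which follow $\varphi$ forever form a null set. By \eqref{eta}, they satisfy $|\eta_n-\bar\eta_n|\le C\vartheta_n$ for all $n$. By Lemma \ref{string}, they satisfy $tH\le K:=Ct_0$. Let $U_m$ be the union of the arcs of radius $C\vartheta_n$ around $\bar\eta_n$, for $n\ge m$. At any time $t\ge C_1^{m+1}t_0$, Lemma \ref{bounce}(3) shows that either $a_1\ge e^{-\sqrt t}$ or $p/|p|\in U_m$. By Lemma \ref{vol} these solutions have measure at most $CK^2(t^{-1/2}+|U_m|)$. Letting $t\to\infty$ and then $m\to\infty$ proves the claim.

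We can therefore choose a path $\psi:[0,1]\to O$ from $\varphi$ to a solution which does not follow $\varphi$ forever. Let $[0,s_n]$ be the largest initial interval on which $\psi$ follows $\varphi$ up to $n$. Then $s_0=1$, the sequence $s_n$ is nonincreasing, and it drops at least once. If $s_j<s_{j-1}$, then $|\eta_j-\bar\eta_j|=r_j$ at $\psi(s_j)$, by continuity.

Take a large $n$ as in Lemma \ref{typical}(2), and let $j\le n$ be the last index at which the sequence drops. At $\psi(s_n)=\psi(s_j)$, inequality \eqref{eta} gives
$$
|\eta_n-\bar\eta_n|\ge c\lambda^{n-j}r_j\ge c\,\delta'^2 .
$$
So along $\psi([0,s_n])$ the point $\eta_n$ covers an arc whose length is bounded below, while $|\xi_n-\bar\xi_n|\le C\vartheta_n$. Along a subsequence, $\bar\xi_n$ converges to some $\xi$, and all these arcs contain a fixed open arc $J$. The chords in $\{\xi\}\times J$ are limits of chords meeting $\T$, so they form a front. Suitable subpaths of $\psi|_{[0,s_n]}$ have the required properties.
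\end{proof}

\section{Proof of Theorem \ref{A}}

Let $\sigma_*$ be given by Theorem \ref{V}. Choose $\eps_0>0$ so small that Lemma \ref{depart} holds with $\eps=\eps_0$ and $\sigma=\min(\sigma_*,3v)$. We also require that $|N_\al|>2\eps_0$ at the turning point of every type II orbit which leaves a point $\eta$ with $\ip{e_\al}{\eta}\ge v+\sigma_*$. This constant depends only on $v$.

Let $\mathcal C\subset\overline{\M}$ be the compact set where two of the $|N_\al|$ equal $\eps_0$ and the third vanishes. By Lemma \ref{baire}, it suffices to prove that every nonempty open set $O\subset\M$ contains solutions which come arbitrarily close to $\mathcal C$ at arbitrarily late times.

Take the front $\{\xi\}\times J$ of Theorem \ref{front}. By Theorem \ref{V}, there is a chord in it whose $k$th iterate, for some $k\ge0$, is a $\sigma_*$-transverse cut at a vertex $L_\al\cap L_\beta$. Choose a short closed arc $J'\subset J$ around this chord so that:
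\begin{itemize}
\item the chords of $\{\xi\}\times J'$ have the same first $k$ walls;
\item all chords of $f^k(\{\xi\}\times J')$ satisfy $\ip{e_\al}{\eta},\ip{e_\beta}{\eta}>v+\sigma_*$;
\item the two end chords of $f^k(\{\xi\}\times J')$ have walls $\al$ and $\beta$.
\end{itemize}
By compactness, the first $k$ chords of all these billiard orbits are $\sigma'$-regular for one $\sigma'>0$. We may assume that the two end chords are $\sigma'$-regular too.

Now take the paths in $O$ which Theorem \ref{front} associates with $J'$. For large $n$, Lemmas \ref{bounce} and \ref{string} prolong their strings by $k$ steps. The chords $z_{n+k}$ are uniformly close to $f^k(\{\xi\}\times J')$. At the ends of the path they are close to the two end chords.

At time $t_{n+k}$ each solution on the path is free, and its direction $\eta$ satisfies
$$
\ip{e_\al}{\eta},\ip{e_\beta}{\eta}>v+\sigma_*,\qquad
\ip{e_\gamma}{\eta}=-\ip{e_\al+e_\beta}{\eta}<-2v .
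$$
By Lemma \ref{depart}, $|N_\al|$ and $|N_\beta|$ grow exponentially and $|N_\gamma|$ decreases, until the first time $\tau$ at which
$$
\max(|N_\al|,|N_\beta|)=\eps_0 .
$$
Both functions have positive derivative at $\tau$, so $\tau$ is continuous along the path.

At one end of the path, Lemma \ref{bounce}(3) and (4) apply with wall $\al$. They show that $|N_\al|$ exceeds $\eps_0$ while $|N_\beta|$ is still small. So $|N_\al(\tau)|>|N_\beta(\tau)|$ there. At the other end the opposite inequality holds. By the intermediate value theorem, some solution on the path satisfies
$$
|N_\al(\tau)|=|N_\beta(\tau)|=\eps_0 .
$$
As $n\to\infty$ we have $\tau\ge t_{n+k}\to\infty$ and $|N_\gamma(\tau)|\le|N_\gamma(t_{n+k})|\to0$. The distance from this state to $\mathcal C$ therefore tends to zero. \qed

\section{Proof of Theorem \ref{B}}

Apply Lemma \ref{corner}(1) with $\eps/2$, together with the bound $H\ge ct^{-2}$. For almost every solution, the two smaller $|N_\al|$ are at most $Ct^2\exp(-t^{1-\eps/2})$ for large $t$. The largest is then at most $2$, by Lemma \ref{wall}. This proves the stated estimate and the convergence to $\A$.

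It remains to prove that a closed set $Z$ which contains $\omega(X)$ for almost every $X$ contains $\A$. Fix $\al$ and $\eta\in B_\al$. The chord through the midpoint of the side in $L_\al$ with forward endpoint $\eta$ is $\sigma$-regular for some $\sigma>0$. Choose a small disc $Y$, with closure in the interior of $\T$, around a point of this chord. Choose also a small closed arc $U\subset B_\al$ around $\eta$. We may assume that all chords through $Y$ with forward endpoint in $U$ are $\sigma/2$-regular with wall $\al$.

Let $E_n$ be the set of solutions which satisfy, at time $n$,
$$
q/n\in Y,\qquad p/|p|\in U,\qquad 1/n\le H\le2/n .
$$
On $nY$ the term $Q(A)$ is exponentially small in $n$. Hence $\mu(E_n)=\frac32|Y||U|$ for large $n$. By Lemma \ref{apriori}, these solutions satisfy $H\le1$ on $[n,\infty)$. By Lemma \ref{energy}, all of them except a set of measure $O(1/n)$ belong to
$$
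F=\Bigl\{\limsup_{t\to\infty}tH<K\Bigr\},
$$
where $K$ does not depend on $n$. The set $F$ has finite measure, by Lemma \ref{vol}(1) and Fatou's lemma. Since $\mu(E_n\cap F)$ is bounded below, the solutions which belong to infinitely many $E_n$ have positive measure.

One of these solutions has its omega-limit set in $Z$. Lemma \ref{bounce}(4) applies to it at infinitely many times $n$. So its omega-limit set contains the turning point, and hence the whole, of a type II orbit with $N_\al\neq0$ leaving a point of $U$. As $\eta$ and $U$ are arbitrary, $Z$ contains a dense subset of each of the three hemispheres. The union of their closures is $\A$. \qed

\section{Convergence to stable Kasner states}

In this section $v>1/2$, and we prove Theorem \ref{C}. The arcs $\overline{B_\al}$ are now pairwise disjoint. The \emph{Kasner map} is defined on $\bigcup B_\al$ and equals $R_\al$ on $B_\al$. Let $\Lambda$ be the set of points all of whose iterates are defined.

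The set $\Lambda$ lies in $\bigcup_{\al\ne\beta}R_\al(\overline{B_\beta})$. This is a compact subset of $\bigcup B_\al$, on which the Kasner map is uniformly expanding. By bounded distortion, each step of the usual construction of $\Lambda$ removes a definite proportion of every remaining arc. So $\Lambda$ is a compact subset of $\bigcup B_\al$ of length zero (see also \cite{hlu}).

\begin{lemma}\label{sink}
Let $\eta_0\in\overline S$ and $\delta>0$. Every solution which comes close enough to the Kasner point $\eta_0$ converges to a point of $S$ within $\delta$ of $\eta_0$.
\end{lemma}

\begin{proof}
Choose $\al$ with $\eta_0\notin\overline{B_\beta}\cup\overline{B_\gamma}$. We may assume that $\delta$ is small, and we let constants depend on $\eta_0$. Suppose that at time $t_0$ the state is within $\eps$ of $\eta_0$. Measure $H,p,A$ in units of $H(t_0)$.

While $|\Sigma-\eta_0|\le\delta$ we have $\rho\le\eps e^{-c(t-t_0)}$. By Lemma \ref{wall}, the quantities $E$, $p_\perp$ and $I$ then change by $O(\eps)$, and
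$$
w\le w(t_0)+O(\eps),\qquad w^2\le w(t_0)^2+O(\eps).
$$
Since $\ip{e_\al}{\eta_0}\le v$, we also have $w(t_0)\le O(\eps)$. Hence $w$ changes by $O(\sqrt\eps)$, and so does $(H,p)$. For small $\eps$ it follows that $|\Sigma-\eta_0|<\delta$ for all later times.

Now $E$, $p_\perp$ and $I$ converge exponentially fast. The function $w$ is bounded, and it is nonincreasing up to an integrable error. So it converges to some $w_\infty$, and $\int A_\al^2\,dt<\infty$. By the formula for $I$, the function $A_\al^2$ converges, so its limit is $0$. Thus $H$ has a positive limit, the solution converges to a Kasner point, and $w_\infty\le0$.

If $w_\infty=0$, then $I\to0$. In that case $I$, and hence $w$, are exponentially small. Then $\dot x_\al=w/H$ is integrable, which contradicts $A_\al\to0$. So $w_\infty<0$, and the limit point lies in $S$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{C}:}
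Let $\mathcal B$ be the set of solutions converging to a point of $S$. By Lemma \ref{sink} it is open, and every subarc of $S$ attracts a nonempty open set. So it suffices to prove that the tame solutions outside $\mathcal B$ form a null set.

Take such a solution, with omega-limit set $\omega$. In the next three paragraphs constants may depend on it. By Lemma \ref{energy}(2) we have $|q|\le t+C$. Hence
$$
|A_\al A_\beta|=e^{-\ip{e_\gamma}{q}-2vt}\le Ce^{-(2v-1)t}.
$$
Since $H\ge ct^{-2}$, the solution converges to $\A$. Moreover $a_1$ is bounded. We can thus take $\kappa$ constant in Lemma \ref{energy}(2), and we obtain
\begin{equation}\label{Dbound}
tH\bigl(1-\ip{q/t}{\Sigma}\bigr)\le C .
\end{equation}

By Lemma \ref{sink}, $\omega$ does not meet $\overline S$. Let $\eta\in\omega\cap B_\al$. By Lemma \ref{depart}, for every small $\eps$ the set $\omega$ contains a point with $|N_\al|=\eps$, $N_\beta=N_\gamma=0$ and $|\Sigma-\eta|\le2\eps$. It therefore contains the forward limit of the type II orbit through that point. Letting $\eps\to0$ gives $R_\al\eta\in\omega$. Consequently $\omega\cap\K\subset\Lambda$.

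Next we show that $tH$ is bounded. If not, \eqref{Dbound} gives times tending to infinity along which $\liminf\ip{q/t}{\Sigma}\ge1$. Both vectors have norm at most $1+o(1)$. So along a subsequence both converge to the same $\eta\in S^1$, and $\eta\in\omega\cap\K\subset\Lambda$. Then $\eta\in B_\al$ for some $\al$, and $x_\al/t\to\ip{e_\al}{\eta}-v>0$. This contradicts the boundedness of $a_1$.

Finally, fix $K$ and an open set $U\supset\Lambda$ in $S^1$. Consider the tame solutions outside $\mathcal B$ with $\limsup tH<K$. If $t$ is large and $a_1<e^{-\sqrt t}$, such a solution is close to $\omega\cap\K$, so $p/|p|\in U$. By Lemma \ref{vol}(1), (3) and Fatou's lemma, these solutions have measure at most $CK^2|U|$. Since $|U|$ can be made arbitrarily small and $K$ is arbitrary, the theorem follows. \qed

\medskip

Theorem \ref{B} identifies the likely limit set, but it does not assert that an individual typical orbit accumulates on all of it. Likewise, Theorem \ref{A} finds points of the generic limit set outside $\A$ without determining that set. We leave the following questions open.

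\begin{q}
For $v<1/2$, is $\omega(X)=\A$ for almost every $X$?
\end{q}

\begin{q}
For $v<1/2$, is $\omega(X)=\overline{\M}\setminus\M$ for a residual set of $X$?
\end{q}

\end{document}
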